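\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\title{$\ell$-covering $k$-hypergraphs are eulerian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph is {\em eulerian} if some closed walk uses each of its edges exactly once. We prove that, for all $2\le \ell<k$, a $k$-uniform hypergraph with at least two edges is eulerian whenever every $\ell$ vertices lie in a common edge. In particular, every $2$-design with at least two blocks, of size at least three, has a rank-2 universal cycle. Uniformity can be relaxed: for $c\ge 4$, the edges may have any sizes from $c$ to $2c-1$, and the bound $2c-1$ is best possible. We also show that the order above which every $2$-covering $k$-hypergraph has a spanning Euler tour is $(1+o(1))k^2$.
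\end{abstract}

\section{Introduction}

A connected graph has an Euler tour precisely when all of its degrees are even. No such test is to be expected for hypergraphs, since Lonc and Naroski \cite{LN} proved that the corresponding decision problem is NP-complete for $k$-uniform hypergraphs with $k\ge 3$. Attention has therefore turned to sufficient conditions, especially those satisfied by block designs. In that setting, Euler tours are known as {\em rank-2 universal cycles}, and Dewar and Stevens \cite{DS} constructed them for cyclic triple systems of small index.

For $2\le\ell<k$, an {\em $\ell$-covering $k$-hypergraph} is a non-empty $k$-uniform hypergraph in which any $\ell$ vertices are contained in some edge. Bahmanian and \v{S}ajna \cite{BS} showed that a $2$-covering $3$-hypergraph with at least two edges has an {\em Euler family}, that is, a partition of its edges into closed trails. \v{S}ajna and Wagner obtained a single closed trail, first for triple systems \cite{SW1}, and then for all $(k-1)$-covering $k$-hypergraphs with at least two edges \cite{SW2}. For general $\ell$ they obtained an Euler family \cite{SW3,W}, leaving open the existence of an Euler tour.

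The closest result to ours is due to Bahmanian and Shan \cite{BSh}. They found a spanning Euler tour when the edges have between $3$ and $k$ vertices, every pair of vertices lies in at least $k$ edges, and the order exceeds a bound that is at least $\binom k2$. This handles $\ell\ge 3$ once the order is suitably large in terms of $k$. As they point out, it does not reach $2$-designs whose index is smaller than the block size, such as the Steiner systems $S(2,k,n)$.

Our main result settles the problem for all $\ell$, all $k$, and all orders.

\begin{thm}\label{thm:main}
Let $2\le\ell<k$. An $\ell$-covering $k$-hypergraph is eulerian if and only if it has at least two edges.
\end{thm}

Thus every balanced incomplete block design with block size at least three and more than one block has a rank-2 universal cycle. This strengthens, for these designs, the theorem of Hor\'ak and Rosa \cite{HR} that the block-intersection graph is hamiltonian.

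For $k=3$, Theorem~\ref{thm:main} is the theorem of \cite{SW2}, which we use and do not reprove. For $k\ge4$ it follows from a sharp result that does not require uniformity. Call a hypergraph {\em $2$-covering} if any two of its vertices lie in a common edge.

\begin{thm}\label{thm:sizes}
Let $c\ge 4$, and let $H$ be a $2$-covering hypergraph with at least two edges, such that $c\le |e|\le 2c-1$ for every edge $e$. Then $H$ is eulerian. For every $c\ge 4$, this becomes false if $2c-1$ is replaced by $2c$.
\end{thm}

An Euler tour need not pass through every vertex. Our last theorem determines asymptotically when it can be made to do so.

\begin{thm}\label{thm:spanning}
Let $H$ be a hypergraph of order $n\ge 3$ whose edges have between $3$ and $k$ vertices, and in which every pair of vertices lies in at least $\lambda\ge 1$ edges. Let $0<\eps<1$.
\begin{description}
\item[(1)] If $\lambda n\ge 2k(k-1)$, then $H$ has a spanning Euler tour.
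\item[(2)] If $H$ is $k$-uniform, $k$ is sufficiently large in terms of $\eps$, and $\lambda n\ge(1+\eps)k(k-1)$, then $H$ has a spanning Euler tour.
\item[(3)] For every sufficiently large $k$, some $2$-covering $k$-hypergraph of order at least $(1-\eps)k(k-1)$ has no spanning Euler tour.
\end{description}
\end{thm}

Part (1) contains the above result of \cite{BSh}, since for $\lambda=k$ it asks only that $n\ge 2k-2$. We do not know whether Theorem~\ref{thm:sizes} holds for $c=3$. By \cite{SW2} and Theorem~\ref{thm:spanning}(1), a counterexample would be non-uniform and of order at most $39$.

In Section~\ref{sec:main}, Theorems~\ref{thm:main} and~\ref{thm:sizes} are deduced from a description of the edges missed by a maximal closed trail, which is then proved in Section~\ref{sec:maximal}. The starting point is the argument of Chv\'atal and Erd\H{o}s \cite{CE} on the successors of the vertices where a component attaches to a longest cycle. In a hypergraph these successors may overlap. We control the overlaps by making the trail visit the component as often as possible, and by introducing a {\em double switch}. Theorem~\ref{thm:spanning} is proved in Section~\ref{sec:spanning}.

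\section{Preliminaries}\label{sec:prelim}

Our terminology mostly follows \cite{SW2}. A {\em hypergraph} $H=(V,E)$ consists of a finite non-empty set $V$ of vertices and a finite multiset $E$ of subsets of $V$, called edges. Different copies of the same subset count as different edges. The {\em order} of $H$ is $|V|$. For $E'\subseteq E$, we write $H\sm E'$ for $(V,E\sm E')$.

A {\em trail} is a sequence $W=v_0e_1v_1\ldots e_tv_t$, with $t\ge1$, in which $e_1,\ldots,e_t$ are distinct edges, and $v_{i-1}$ and $v_i$ are distinct vertices of $e_i$ for each $i$. Its {\em anchors} are $v_0,\ldots,v_t$, its {\em ends} are $v_0$ and $v_t$, and $E(W)=\{e_1,\ldots,e_t\}$. It is {\em closed} if $v_0=v_t$, which forces $t\ge2$. A closed trail $C$ is {\em maximal} if $E(C)$ is not properly contained in the edge set of another closed trail. It is an {\em Euler tour} if $E(C)=E$, and it is {\em spanning} if every vertex is an anchor.

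Two vertices are in the same {\em connected component} if they are equal or are the ends of a trail. A {\em cut edge} of a connected hypergraph is an edge whose deletion disconnects it.

Given a collection $\mathcal W$ of edge-disjoint trails, let $G(\mathcal W)$ be the loopless multigraph on their anchors that has an edge $uv$ for each subsequence $uev$ of one of the trails. Applying Euler's theorem to $G(\mathcal W)$ gives the following.

\begin{lem}\label{lem:glue}
Suppose that $G(\mathcal W)$ is connected, and that each vertex occurs an even number of times among the ends of the trails in $\mathcal W$. Then there is a closed trail whose edges and anchors are precisely those of the trails in $\mathcal W$. \qed
\end{lem}

\section{Proof of the main result}\label{sec:main}

Section~\ref{sec:maximal} is devoted to the following theorem.

\begin{thm}\label{thm:structure}
Let $H$ satisfy the hypotheses of Theorem~\ref{thm:sizes}, and let $C$ be a maximal closed trail of $H$. Let $X$ be the vertex set of a connected component of $H\sm E(C)$ that has at least one edge. Then $|X|=c$, every edge of $H$ that meets $X$ contains $X$, and no edge of $C$ is a subset of $X$.
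\end{thm}

To apply it, we need closed trails through prescribed edges.

\begin{lem}\label{lem:start}
Under the hypotheses of Theorem~\ref{thm:sizes}, every edge $e$ of $H$ lies in a maximal closed trail.
\end{lem}

\begin{proof}
It is enough to find some closed trail through $e$. If $e=V(H)$, take another edge $g$ and distinct $u,v\in g$, and use $uevgu$. Otherwise, take distinct $u,v\in e$, a vertex $w\notin e$, and edges $g\supseteq\{u,w\}$ and $h\supseteq\{v,w\}$. Neither of these edges is $e$. Use $uevgu$ if $g=h$, and $uevhwgu$ if $g\neq h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sizes}]
Suppose $H$ is not eulerian. Take a maximal closed trail $C$, an edge $f\notin E(C)$, and the vertex set $X$ of the component of $H\sm E(C)$ containing $f$. By Theorem~\ref{thm:structure} we have $|X|=c$, so $f=X$ as sets.

Now take a maximal closed trail $C'$ through $f$. In the same way it yields a $c$-set $X'$, which is also an edge. Since $f$ is an edge of $C'$, it is not a subset of $X'$, so $X\ne X'$. The edge $X'$ therefore does not contain $X$, and hence does not meet $X$. An edge containing a vertex of $X$ and a vertex of $X'$ must contain all of $X\cup X'$. It has at least $2c$ vertices, a contradiction.

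For sharpness, let $A$ and $B$ be disjoint $c$-sets, and consider the hypergraph on $A\cup B$ with the three edges $A$, $B$, and $A\cup B$. It is $2$-covering. In a closed trail of length three any two edges intersect, so there is no Euler tour.
\end{proof}

We can now prove the main result, whose statement we recall.

\begin{customthm}{\ref{thm:main}}
Let $2\le\ell<k$. An $\ell$-covering $k$-hypergraph is eulerian if and only if it has at least two edges.
\end{customthm}

\begin{proof}
A closed trail has at least two edges, which gives necessity. Conversely, let $H$ be an $\ell$-covering $k$-hypergraph with at least two edges. Its order is at least $k$, so each pair of vertices extends to an $\ell$-set, and $H$ is $2$-covering. If $k\ge4$, apply Theorem~\ref{thm:sizes} with $c=k$. If $k=3$, apply \cite[Theorem 3.1]{SW2}, which states that every $2$-covering $3$-hypergraph with at least two edges is eulerian.
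\end{proof}

\section{Maximal closed trails}\label{sec:maximal}

Throughout this section, $H$, $C$, and $X$ are as in Theorem~\ref{thm:structure}, and $Y=V(H)\sm X$. Note that $|X|\ge c$, and that every edge meeting both $X$ and $Y$ belongs to $C$.

Write $C=v_0e_1v_1\ldots e_tv_0$. The indices are taken modulo $t$ and are called {\em positions}. The statement of Theorem~\ref{thm:structure} depends on $C$ only through $E(C)$, so we may assume that

\begin{description}
\item[$(*)$] among all closed trails with edge set $E(C)$, the trail $C$ has the largest number of positions $i$ with $v_i\in X$.
\end{description}

The reverse of $C$ also satisfies $(*)$, so everything proved below applies to it as well.

\subsection{The main tool}

For each position $i$, let
$$L_i=e_i\sm\{v_{i-1}\}\qquad\text{and}\qquad R_i=e_{i+1}\sm\{v_{i+1}\}.$$
Observe that $v_i\in L_i\cap R_i$.

\begin{defn}{\rm
Let $a\in L_i$ and $b\in R_i$. To {\em cut $C$ at $i$ with ends $(a,b)$} is to replace $e_iv_ie_{i+1}$ by $e_ia$, which terminates a sequence, and $be_{i+1}$, which begins one. Cutting at one or more distinct positions breaks $C$ into sequences called {\em pieces}.}
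\end{defn}

By the definition of $L_i$ and $R_i$, a piece with at least two edges is always a trail. A piece with one edge is a trail provided its two ends are distinct.

\begin{lem}\label{lem:tool}
Let $x,y\in X$ be distinct. It is impossible to cut $C$ so that all of the following hold.
\begin{description}
\item[(1)] Every piece is a trail with $x$ or $y$ among its anchors.
\item[(2)] The vertices that occur an odd number of times among the ends of the pieces are precisely $x$ and $y$.
\end{description}
\end{lem}

\begin{proof}
There is a trail from $x$ to $y$ in $H\sm E(C)$. Together with the pieces, it would satisfy the hypotheses of Lemma~\ref{lem:glue}. The resulting closed trail would contradict the maximality of $C$.
\end{proof}

\subsection{Technical lemmas}

\begin{lem}\label{lem:one}
Let $i$ be a position.
\begin{description}
\item[(1)] If $x\in L_i\cap X$ and $y\in R_i\cap X$, then $x=y=v_i$.
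\item[(2)] If $v_{i-1}\in X$ or $v_i\in X$, then $e_i\cap X\subseteq\{v_{i-1},v_i\}$. Consequently, $Y\ne\emptyset$.
\end{description}
\end{lem}

\begin{proof}
{\bf (1)} If $x\ne y$, then a single cut at $i$ with ends $(x,y)$ contradicts Lemma~\ref{lem:tool}. Hence $x=y$. If $v_i\in X$, the same argument with $v_i$ in place of $x$ gives $y=v_i$. If $v_i\notin X$, then replacing $v_i$ by $x$ gives a closed trail that contradicts $(*)$.

{\bf (2)} If $v_i\in X$, then (1) gives $L_i\cap X=\{v_i\}$. If $v_{i-1}\in X$, it gives $R_{i-1}\cap X=\{v_{i-1}\}$. The inclusion follows in both cases. As $|e_i|>2$, it also follows that $X\neq V(H)$.
\end{proof}

Define
$$I=\{i: e_i\cap X\ne\emptyset \text{ and } v_{i-1},v_i\notin X\},\qquad J=\{j:v_j\in X\},\qquad P=I\cup J.$$
For $i\in P$, let
$$X_i=L_i\cap X\qquad\text{and}\qquad A_i=R_i\sm X.$$
Lemma~\ref{lem:one} shows that $P$ is exactly the set of positions $i$ for which $L_i$ meets $X$, and it gives the following description.
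\begin{itemize}
\item If $i\in I$, then $X_i=e_i\cap X$ and $A_i=R_i$. In particular, $v_i\in A_i$ and $|A_i|\ge c-1$.
\item If $j\in J$, then $X_j=\{v_j\}$ and $A_j=e_{j+1}\sm\{v_j,v_{j+1}\}$. In particular, $|A_j|\ge c-2$.
\end{itemize}

\begin{lem}\label{lem:two}
Let $i,l\in P$ be distinct, with $A_i\cap A_l\ne\emptyset$. Then $X_i=X_l=\{y\}$ for some vertex $y$, and at least one of $i$ and $l$ is in $J$.
\end{lem}

\begin{proof}
Take $z\in A_i\cap A_l$ and any $x\in X_i$ and $y\in X_l$. Cut $C$ at $i$ with ends $(x,z)$, and at $l$ with ends $(y,z)$. Since $z\notin X$, the two pieces are trails, one from $z$ to $x$ and the other from $z$ to $y$. By Lemma~\ref{lem:tool}, $x=y$. As $x$ and $y$ were arbitrary, $X_i=X_l=\{y\}$.

The two pieces now form a closed trail with edge set $E(C)$, in which the anchors $v_i$ and $v_l$ have been replaced by $y$ and $z$. If $i,l\in I$, then $v_i,v_l\notin X$, and this contradicts $(*)$.
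\end{proof}

Call $j\in J$ {\em shared} if $A_j$ meets $A_l$ for some $l\in P\sm\{j\}$, and {\em private} otherwise. For $y\in X$, let $Z_y$ be the union, over all $j\in J$ with $v_j=y$, of the sets
$$\begin{cases} A_j & \text{if $j$ is private,}\\ e_{j+1}\sm X & \text{if $j$ is shared.}\end{cases}$$
Thus a shared position contributes $A_j$, together with the anchor $v_{j+1}$ if that anchor lies in $Y$. The next lemma is the key step.

\begin{lem}\label{lem:switch}
Let $y\in X$ and $z\in Z_y$.
\begin{description}
\item[(1)] If $x\in X\sm\{y\}$, then $z\notin Z_x$.
\item[(2)] If $z\in A_i$ for some $i\in I$, then $X_i=\{y\}$.
\end{description}
\end{lem}

\begin{proof}
For $u\in X$, a {\em switch from $u$ to $z$} is one of the following two operations.

{\em Simple switch.} Given $i\in P$ with $u\in X_i$ and $z\in A_i$, cut at $i$ with ends $(u,z)$.

{\em Double switch.} Given a shared $j\in J$ with $v_j=u$ and $v_{j+1}=z$, choose $l\in P\sm\{j\}$ and $w\in A_j\cap A_l$. By Lemma~\ref{lem:two}, $X_l=\{u\}$. Cut at $l$ with ends $(u,w)$, and at $j+1$ with ends $(w,z)$. The second cut is allowed because $w\in e_{j+1}\sm\{v_j\}=L_{j+1}$ and $z=v_{j+1}\in R_{j+1}$. Since $z\notin X$, Lemma~\ref{lem:one}(2) gives $L_{j+1}\cap X=\emptyset$, so $j+1\notin P$.

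Each switch therefore makes exactly one cut at a position in $P$, which we call its {\em principal} position. Since $z\in Z_y$, there is a switch from $y$ to $z$ whose principal position $q$ satisfies $X_q=\{y\}$. If (1) or (2) fails, then for some $x\in X\sm\{y\}$ there is also a switch from $x$ to $z$. Its principal position $q'$ satisfies $x\in X_{q'}$, so $q'\ne q$. If both switches are double, then their remaining cuts are also at different positions, because one is preceded by the anchor $y$ and the other by the anchor $x$. Hence we may perform both switches at once.

Suppose one of the two is a double switch from $u\in\{x,y\}$, arising from the shared position $j$. We claim that $C$ is not cut at $j$. As $j\in P$, such a cut would be at a principal position. The principal position of this switch differs from $j$ by construction. That of the other switch differs from $j$ because $X_j=\{u\}$ does not contain the other vertex of $\{x,y\}$. This proves the claim.

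Every piece begins at a vertex of $Y$. A piece that terminates at a principal position ends in $x$ or $y$, so it is a trail. Any other piece terminates at the position $j+1$ of a double switch. By the claim, it contains $e_jv_je_{j+1}$, so it is a trail with the anchor $v_j\in\{x,y\}$.

Finally, the ends of the pieces are $x$ and $y$ once each, $z$ twice, and two copies of the vertex $w$ for each double switch. This contradicts Lemma~\ref{lem:tool}.
\end{proof}

\subsection{The counting argument}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $Z=\bigcup_{y\in X}Z_y$, and let $p$ be the number of private positions. Let $Z'$ and $p'$ be the corresponding objects for the reverse of $C$. Reversing $C$ if necessary, assume that $|Z'|+p'\le|Z|+p$. Put
$$N=\sum_{i\in I}|e_i\cap X|\,|e_i\sm X|.$$
The sum is over the edges of $C$ that meet $X$ and have neither of their two anchors in $X$, so $N$ is unaffected by reversal.

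We count the pairs $(x,z)\in X\times Y$. Each lies in an edge, and this edge belongs to $C$. By Lemma~\ref{lem:one}(2), one of the following holds.
\begin{description}
\item[(a)] The edge is $e_i$ for some $i\in I$. This accounts for at most $N$ pairs.
\item[(b)] The edge is $e_{j+1}$ with $v_j=x$. Then $z\in Z_x$, or else $j$ is private and $z=v_{j+1}$. By Lemma~\ref{lem:switch}(1), this accounts for at most $|Z|+p$ pairs.
\item[(c)] The edge is $e_j$ with $v_j=x$. By symmetry, this accounts for at most $|Z'|+p'$ pairs.
\end{description}
Hence
\begin{equation}\label{eq:pairs}
|X|\,|Y|\le N+2|Z|+2p,
\end{equation}
and equality is possible only if no pair is counted twice.

Let $I_1=\{i\in I:|X_i|=1\}$ and $I_2=I\sm I_1$. Let $Y_2=\bigcup_{i\in I_2}A_i$ and $Y_1=Y\sm Y_2$. By Lemma~\ref{lem:switch}(2), $Z\subseteq Y_1$. By Lemma~\ref{lem:two} and the definition of a private position, the sets $A_i$ with $i\in I$ or $i$ private are pairwise disjoint. Therefore
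\begin{equation}\label{eq:sizes}
|Y_2|\ge(c-1)|I_2|\qquad\text{and}\qquad |Y_1|\ge(c-1)|I_1|+(c-2)p.
\end{equation}
Edges have at most $2c-1$ vertices. Thus each $i\in I_1$ contributes at most $2(c-1)$ to $N$, and each $i\in I_2$ contributes at most $c(c-1)$. With (\ref{eq:sizes}), this gives
\begin{equation}\label{eq:N}
N\le c(c-1)|I_2|+2(c-1)|I_1|\le c|Y_2|+2|Y_1|-2(c-2)p.
\end{equation}
Combining (\ref{eq:pairs}) and (\ref{eq:N}), and using $c\ge4$, we obtain
$$c|Y|\le|X|\,|Y|\le c|Y_2|+2|Y_1|+2|Z|-2(c-3)p\le c|Y_2|+4|Y_1|\le c|Y|.$$
So equality holds throughout, and also in (\ref{eq:pairs}) and (\ref{eq:N}). As $Y\ne\emptyset$, it follows that
$$|X|=c,\qquad p=0,\qquad Z=Y_1,\qquad |Y_1|=(c-1)|I_1|,$$
that each $i\in I_2$ contributes exactly $c(c-1)$ to $N$, and that no pair is counted twice.

Suppose $i\in I_1$, say $X_i=\{y\}$. Then $v_i\in A_i\subseteq Y_1=Z$, and Lemma~\ref{lem:switch}(2) shows that $v_i\in Z_y$. The pair $(y,v_i)$ is counted in both (a) and (b), a contradiction. Hence $I_1=\emptyset$, and so $Z=Y_1=\emptyset$. Since $\emptyset\ne A_j\subseteq Z$ for all $j\in J$, we have $J=\emptyset$. Thus no anchor of $C$ is in $X$, and in particular no edge of $C$ is a subset of $X$.

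The edges of $C$ that meet $X$ are now precisely the $e_i$ with $i\in I_2$. For each of them, $|e_i\cap X|\,|e_i\sm X|=c(c-1)$ and $|e_i|\le2c-1$, which forces $|e_i\cap X|\ge c-1$. Suppose that some $x\in X$ is not in $e_i$. Take $z\in e_i\sm X$ and an edge $e_l$ containing $x$ and $z$, so that $l\in I_2\sm\{i\}$. Since $2(c-1)>c$, there is a vertex $x'\in e_i\cap e_l\cap X$. The pair $(x',z)$ is then counted twice in (a), a contradiction.

Hence every edge of $C$ that meets $X$ contains $X$. Any other edge meeting $X$ is a subset of $X$ of size at least $c$, and so equals $X$.
\end{proof}

\section{Spanning Euler tours}\label{sec:spanning}

\subsection{The tools}

We need three known results. The first is due to Frank, Kir\'aly, and Kriesell.

\begin{thm}\label{thm:FKK}{\rm\cite{FKK}}
Let $H=(V,E)$ be a hypergraph. Suppose that, for every partition of $V$ into $r$ non-empty classes, at least $2(r-1)$ edges meet more than one class. Then there are disjoint $E_1,E_2\subseteq E$, and a pair of vertices within each edge of $E_1\cup E_2$, such that for $i=1,2$ the pairs chosen for $E_i$ form a spanning tree on $V$.
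\end{thm}

The second is the uniform case of a theorem of Bahmanian and Shan.

\begin{thm}\label{thm:BSh}{\rm\cite[Theorem 1.1]{BSh}}
For $k\ge3$, the edge set of every non-empty connected $k$-uniform hypergraph without cut edges can be partitioned into closed trails.
\end{thm}

The third is a special case of a theorem of Kim, K\"uhn, Kupavskii, and Osthus on quasirandom graphs, with the density taken to be $1$.

\begin{thm}\label{thm:KKKO}{\rm\cite[Theorem 1.7]{KKKO}}
For every $0<\alpha<1$ there are $\eta>0$ and $n_0$ with the following property. Let $G$ be a graph of order $n\ge n_0$ and minimum degree at least $(1-\eta)n$. Suppose its edges are coloured so that each colour is used at most $(1-\alpha)n/2$ times in total, and at most $\eta n/\log^4n$ times at each vertex. Then $G$ has a Hamilton cycle whose edges have distinct colours.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:spanning}}

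In (1) we use one tree for connectivity and another for parity. This idea is due to Jaeger \cite{J}, and Gu, Lai, and Song \cite{GLS} used it to find spanning closed trails in hypergraphs. In (2) we remove a long cycle and partition the remaining edges into closed trails, as was done for Steiner triple systems in \cite{SW1,W}.

\begin{proof}[Proof of (1)]
Consider a partition of $V(H)$ into $r$ non-empty classes. The number of pairs with vertices in different classes is at least
$$\binom n2-\binom{n-r+1}2=\frac{(r-1)(2n-r)}2\ge\frac{(r-1)n}2 .$$
Each such pair lies in at least $\lambda$ edges, and an edge contains at most $\binom k2$ pairs. So at least $\lambda n(r-1)/(k(k-1))\ge2(r-1)$ edges meet more than one class. Let $E_1$ and $E_2$ be given by Theorem~\ref{thm:FKK}, with trees $T_1$ and $T_2$.

We assign a pair of vertices to each edge $e$ of $H$. If $e\in E_1$, use its pair in $T_1$. If $e\in E_2$, with pair $\{a_e,b_e\}$ in $T_2$, choose a third vertex $d_e\in e$ and use $\{d_e,a_e\}$. For any other edge, use an arbitrary pair within it. Let $O$ be the set of vertices of odd degree in the resulting multigraph.

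Since $|O|$ is even, $T_2$ has a subgraph $F$ whose vertices of odd degree are exactly those in $O$. For each $e\in E_2$ whose pair $\{a_e,b_e\}$ is an edge of $F$, replace $\{d_e,a_e\}$ by $\{d_e,b_e\}$. This changes the parity of the degree at $a_e$ and $b_e$ only, so in the end all degrees are even. The multigraph still contains $T_1$, and Lemma~\ref{lem:glue} gives a spanning Euler tour.
\end{proof}

\begin{proof}[Proof of (2)]
By (1) we may assume that $\lambda n<2k(k-1)$. Hence $k\le n<2k^2$, and $n$ is large. Put $\alpha=\eps/4$.

{\sc Step 1: colouring the pairs.} For each pair of vertices, fix $\lambda$ edges of $H$ that contain it, and choose one of them as the {\em colour} of the pair, uniformly and independently. At most $\lambda\binom n2\le n^3$ edges can occur as colours. The expected number of pairs of a given colour is at most
$$\frac1\lambda\binom k2\le\frac{n}{2(1+\eps)}\le(1-2\alpha)\frac n2 .$$
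The expected number of such pairs at a given vertex is at most $(k-1)/\lambda\le n/k<\sqrt{2n}$. By Chernoff's inequality and the union bound, we can fix a colouring in which each colour is used at most $(1-\alpha)n/2$ times in total, and at most $n^{0.6}$ times at each vertex.

{\sc Step 2: reserving edges.} Now {\em reserve} each edge of $H$ independently with probability $n^{-0.1}$. The number of pairs at a given vertex whose colour is reserved is a sum of independent variables with values in $[0,n^{0.6}]$, and its mean is at most $n^{0.9}$. It exceeds $2n^{0.9}$ with probability at most $\exp(-n^{0.3}/3)$.

Fix distinct vertices $u$ and $v$. For $w\notin\{u,v\}$, let $S_w$ consist of the colours of $uw$ and $wv$. The one or two edges in $S_w$ connect $u$ to $v$. A colour belongs to at most $2n^{0.6}$ of the sets $S_w$, so we can greedily select at least $(n-2)/(4n^{0.6})\ge n^{0.4}/5$ of these sets that are pairwise disjoint. Each selected set is entirely reserved with probability at least $n^{-0.2}$, independently of the others. The probability that fewer than two are entirely reserved is therefore $\exp(-\Omega(n^{0.2}))$.

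By the union bound, we can fix the reserved edges so that each vertex lies in at most $2n^{0.9}$ pairs of reserved colour, and any two vertices are joined by two edge-disjoint trails of reserved edges.

{\sc Step 3: building the tour.} The pairs whose colour is not reserved form a graph of minimum degree at least $n-1-2n^{0.9}$. By Theorem~\ref{thm:KKKO}, this graph has a Hamilton cycle with distinct colours. These colours give a spanning closed trail $C$ of $H$ that uses no reserved edge.

By Step 2, $H\sm E(C)$ is connected and has no cut edge. By Theorem~\ref{thm:BSh}, its edges can be partitioned into closed trails. Each of these shares an anchor with $C$, so Lemma~\ref{lem:glue} yields a spanning Euler tour of $H$.
\end{proof}

\begin{proof}[Proof of (3)]
Let $q$ be the largest prime with $q\le k-2$. By the prime number theorem, $q=(1-o(1))k$. Take a projective plane of order $q$, choose a point, and add a new vertex to every line through that point. Then enlarge each line arbitrarily to a $k$-subset of the vertices. The result is a $2$-covering $k$-hypergraph with $q^2+q+2=(1-o(1))k^2$ vertices and only $q^2+q+1$ edges. A closed trail has at most as many anchors as edges, so none is spanning.
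\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BS} M.~A. Bahmanian and M. \v{S}ajna, Quasi-eulerian hypergraphs, {\em Electron. J. Combin.} {\bf 24} (2017), \#P3.30.

\bibitem{BSh} A. Bahmanian and S. Shan, Spanning Euler tours in hypergraphs, arXiv:2403.12713 (2024).

\bibitem{CE} V. Chv\'atal and P. Erd\H{o}s, A note on Hamiltonian circuits, {\em Discrete Math.} {\bf 2} (1972), 111--113.

\bibitem{DS} M. Dewar and B. Stevens, {\em Ordering Block Designs: Gray Codes, Universal Cycles and Configuration Orderings}, Springer, New York, 2012.

\bibitem{FKK} A. Frank, T. Kir\'aly, and M. Kriesell, On decomposing a hypergraph into $k$ connected sub-hypergraphs, {\em Discrete Appl. Math.} {\bf 131} (2003), 373--383.

\bibitem{GLS} X. Gu, H.-J. Lai, and S. Song, On hamiltonian line graphs of hypergraphs, {\em J. Graph Theory} {\bf 100} (2022), 489--503.

\bibitem{HR} P. Hor\'ak and A. Rosa, Decomposing Steiner triple systems into small configurations, {\em Ars Combin.} {\bf 26} (1988), 91--105.

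\bibitem{J} F. Jaeger, A note on sub-Eulerian graphs, {\em J. Graph Theory} {\bf 3} (1979), 91--93.

\bibitem{KKKO} J. Kim, D. K\"uhn, A. Kupavskii, and D. Osthus, Rainbow structures in locally bounded colorings of graphs, {\em Random Structures Algorithms} {\bf 56} (2020), 1171--1204. Numbering as in arXiv:1805.08424.

\bibitem{LN} Z. Lonc and P. Naroski, On tours that contain all edges of a hypergraph, {\em Electron. J. Combin.} {\bf 17} (2010), \#R144.

\bibitem{SW1} M. \v{S}ajna and A. Wagner, Triple systems are eulerian, {\em J. Combin. Des.} {\bf 25} (2017), 185--191.

\bibitem{SW2} M. \v{S}ajna and A. Wagner, Covering hypergraphs are eulerian, arXiv:2101.04561 (2021).

\bibitem{SW3} M. \v{S}ajna and A. Wagner, $\ell$-covering $k$-hypergraphs are quasi-eulerian, arXiv:2101.11165 (2021).

\bibitem{W} A. Wagner, {\em Eulerian Properties of Design Hypergraphs and Hypergraphs with Small Edge Cuts}, Ph.D. thesis, University of Ottawa, 2019; arXiv:1905.06459.

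\end{thebibliography}

\end{document}
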